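\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\begin{center}\textsc{#1}\end{center}}
\newcommand{\stm}[1]{\par\medskip\noindent\textbf{#1.} }
\newcommand{\pf}[1]{\par\medskip\noindent\textit{#1.} }
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\bib}[1]{\par\noindent\hangindent=2em[#1] }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\Large\textbf{Note on universal covers with $d(d+1)$ facets}}

\bigskip\textbf{Abstract}

\medskip\begin{minipage}{.75\textwidth}
Y.~Chen answered a question of Chakerian by proving that the regular
dodecahedron of inradius $\frac12$ is not a universal cover, and proved the
same for its analogues in $\R^7$ and $\R^{23}$. First, we give one short proof
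for all three polytopes. It applies whenever the facet normals form
$\frac12d(d+1)$ equiangular lines in $\R^d$, $d\ge3$, and it comes down to
the fact that $d$ does not divide $(d+1)(d+2)$. Second, we settle the
dodecahedron again, together with a family of its deformations, by a few lines
of algebra. Finally, we prove without cohomology Chen's theorem that
certain products of polygons with $d(d+1)$ facets are universal covers.
\end{minipage}
\end{center}

\head{1. Introduction}

\noindent\textbf{Definition 1.}
We call a convex set $K\subset\R^d$ a \textbf{universal cover} if each subset
of $\R^d$ of diameter 1 lies in a congruent copy of $K$.
For a finite set $V=-V$ of unit vectors spanning $\R^d$, put
\[K(V):=\{x\in\R^d:\ip xv\le\tfrac12\text{ for all }v\in V\}.\]
This polytope has $|V|$ facets, all tangent to a ball of diameter 1.

\medskip Makeev proved by counting dimensions that $K(V)$ can be a universal
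cover only if $|V|\le d(d+1)$ [M2]. This note concerns the case of equality,
which that count leaves undecided. In $\R^3$ the rhombic dodecahedron is a
universal cover [M3, K, HMS], and Chakerian asked whether the regular
dodecahedron is one too (see [K]). Chen showed that it is not, and
that neither are two polytopes in dimensions 7 and 23 [C, Thm.~2].
In Section 2 we shall prove Chen's theorem in the following form.
Lines through 0 are \textbf{equiangular} if all pairs of them
make the same angle.

\stm{Theorem 2} Let $d\ge3$, and let $V$ be the set of unit vectors on
$\frac12d(d+1)$ equiangular lines in $\R^d$. Then $K(V)$ is not a universal
cover. In particular, the following polytopes, scaled to have inradius
$\frac12$, are not universal covers:
\\(i) the regular dodecahedron;
\\(ii) the dual of the $3_{21}$ polytope in $\R^7$, and the polytope in
$\R^{23}$ whose facet normals are the orbit of 552 vectors of the Conway group
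$\mathrm{Co}_3$.

\medskip In [C], part (i) is proved with spherical harmonics and the
characters of $A_5$. For part (ii), Chen refines Makeev's count by using a
generic odd polynomial in only $d-2$ variables. This saves one parameter,
but creates degenerate positions, in which some normals have the same
projection to $\R^{d-2}$. These are handled by three separate arguments:
one using spherical 5-designs and a theorem of Noskov and Schmid on
cubature formulas [NS], a case analysis for $3_{21}$, and a computation for
the 552 vectors.

We keep Chen's polynomial in $d-2$ variables, and the sorting of positions
by their coincidences. The new step is Lemma 7, which disposes of all
degenerate positions at once by computing the trace of a quadratic form in two
ways. It replaces the three arguments above, and it also covers $d=3$.

For Chakerian's question alone, a direct calculation is enough. It uses the
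cubic from the proof of [C, Thm.~6], and does not need icosahedral symmetry.

\stm{Proposition 3} Let $V_t\subset\R^3$ be the set of unit vectors on the
six lines spanned by $e_i\pm te_{i+1}$ (indices modulo 3). If $t>1$, then
$K(V_t)$ is not a universal cover.

\medskip Here $t=\frac12(1+\sqrt5)$ gives the regular dodecahedron,
and the excluded value $t=1$ gives the rhombic one.

Makeev conjectured that his bound $d(d+1)$ is attained in every dimension
[M2]. Chen confirmed this with the following products of polygons
[C, Thm.~4], which we describe by their facet normals.

\stm{Theorem 4} For each $p=d,d-2,d-4,\ldots$ with $p\ge2$, choose a set of
$4p-2$ unit vectors in $\mathrm{span}(e_{p-1},e_p)$ that contains $e_p$ and is
invariant under sign changes of the coordinates. Let $V$ be the union of these
sets, together with $\pm e_1$ if $d$ is odd, so that $|V|=d(d+1)$.
Then $K(V)$ is a universal cover.

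\medskip The proof in [C] evaluates an Euler class in Borel's presentation of
the cohomology ring of the real flag manifold. In Section 3 we shall use instead
the Gram--Schmidt process and the fact that a compact curve has an even number
of endpoints. The other results of [C], on volumes and on polytopes with few
facets, are not treated here.

\head{2. Non-Universal Covers from Equiangular Lines}

We begin with the usual passage from sets to odd functions
(see [M1], [K, Prop.~1], [C, Lemma~8]), and include its proof for completeness.

\stm{Definition 5} An odd function $s:S^{d-1}\to\R$ \textbf{fits} $V$ if there
are $A\in O(d)$ and $b\in\R^d$ with $s(Av)=\ip bv$ for all $v\in V$.

\stm{Lemma 6} Let $d\ge2$.
\\(i) If $K(V)$ is a universal cover, then every smooth odd function fits $V$.
\\(ii) If every continuous odd function fits $V$, then $K(V)$ is a universal
cover.

\pf{Proof} (i) Given $s$, put $h(x)=\|x\|(\frac12+\eps s(x/\|x\|))$ and $h(0)=0$.
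At a unit vector $x$, the Hessian of $h$ annihilates $x$ by homogeneity, and
equals $\frac12I+O(\eps)$ on $x^\perp$, uniformly in $x$.
So $h$ is convex for small $\eps>0$. A convex, positively homogeneous function
is the support function $h(u)=\sup_{x\in X}\ip xu$ of a compact convex set $X$
[S, Thm.~1.7.1]. Since $h(u)+h(-u)=1$ on $S^{d-1}$, this set has diameter 1.
Hence $X\subset A(K(V)+\eps b)$ for some $A\in O(d)$ and $b\in\R^d$, which says
that $s(Av)\le\ip bv$ on $V$. Both sides are odd in $v$, so they are equal.

(ii) Let $X$ have diameter 1 and support function $h$, and let $s$ be the odd
part of $h$. Then $h\le s+\frac12$ on $S^{d-1}$. If $s(Av)=\ip bv$ on $V$, then
$h(Av)\le\frac12+\ip bv$ on $V$, that is, $X\subset A(K(V)+b)$.\qed

\stm{Lemma 7} Let $d$ and $V$ be as in Theorem 2. Let $P$ be the orthogonal
projection onto a subspace $W$ of dimension $r\in\{d-2,d-1\}$, and let
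$\pm w_1,\ldots,\pm w_m$ be the distinct nonzero points of $PV$.
Then $m>\frac12r(r+1)$.

\pf{Proof} We start from the classical proof of Gerzon's bound for
equiangular lines [LS, Ko]. Let $\beta<1$ be the squared cosine of the common
angle. For $v\in V$, the quadratic form
\[q_v(x)=\ip vx^2-\beta\|x\|^2\]
equals $1-\beta$ at $\pm v$ and vanishes on the rest of $V$. So these
$\frac12d(d+1)$ forms are a basis of the quadratic forms on $\R^d$, and a
quadratic form is determined by its values on $V$. In particular they add up to
$(1-\beta)\|x\|^2$. Taking traces gives $\frac12d(d+1)(1-d\beta)=d(1-\beta)$,
so $\beta=1/(d+2)$.

Suppose $m\le\frac12r(r+1)$. The linear map $Q\mapsto(Q(w_1),\ldots,Q(w_m))$
on the quadratic forms on $W$ is injective, because these values determine
$Q\circ P$ on $V$. Its domain has dimension $\frac12r(r+1)\ge1$, so it is
bijective. Let $Q$ be the form with values $(1-\beta,0,\ldots,0)$. Put $w=w_1$,
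$C=\{v\in V:Pv=w\}$ and $c=|C|\ge1$. Comparing values on $V$, and then
restricting to $W$, we get
\[Q\circ P=\sum_{v\in C}q_v,\qquad
Q(x)=c\,(\ip wx^2-\beta\|x\|^2)\quad(x\in W).\]
The trace of $Q$ on $W$ equals the trace of $Q\circ P$ on $\R^d$. Thus
$c(\|w\|^2-r\beta)=c(1-d\beta)=2c\beta$, and $\|w\|^2=(r+2)\beta$.
The equation $Q(w)=1-\beta$ now reads $c(r+2)(r+1)\beta^2=(d+1)\beta$, or
\[c\,(r+1)(r+2)=(d+1)(d+2).\]
One of $r+1$ and $r+2$ is $d$. So $d$ divides 2, contrary to $d\ge3$.\qed

\pf{Proof of Theorem 2} Let $\cP$ be the space of odd polynomials on $\R^{d-2}$
of degree less than $|V|$. Every odd function on a centrally symmetric set of
at most $|V|$ points extends to a member of $\cP$: take the odd part of a
Lagrange interpolant. We shall show that for almost every $f\in\cP$ there is no
pair $(B,b)$, where $B$ is a $(d-2)\times d$ matrix with orthonormal rows and
$b\in\R^d$, such that
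\begin{equation}f(Bv)=\ip bv\quad\text{for all }v\in V.\end{equation}
For such an $f$, the function $s(x)=f(x_1,\ldots,x_{d-2})$ does not fit $V$,
and Lemma 6(i) applies.

Given a solution $(B,b,f)$ of (1), put
\[W=\{u-v:u,v\in V,\ Bu=Bv\}^\perp,\qquad r=\dim W.\]
Only finitely many subspaces can arise in this way. Let $P$ be the orthogonal
projection onto $W$, and $\pm w_1,\ldots,\pm w_m$ the distinct nonzero points
of $PV$. The rows of $B$ lie in $W$, so $r\ge d-2$ and $B=BP$. By (1), $b$ lies
in $W$ too. Also $B$ is injective on $PV$, because $Bu=Bv$ implies $Pu=Pv$ for
$u,v\in V$. Therefore $(B,b)$ belongs to
\[M_W:=\{(B,b):b\text{ and the rows of $B$ lie in $W$, and $B$ is injective on }PV\},\]
and (1) gives the $m$ equations
\begin{equation}f(Bw_j)=\ip b{w_j},\qquad 1\le j\le m.\end{equation}

Now fix $W$. The set $M_W$ is open in the product of $W$ and the manifold of
orthonormal $(d-2)$-frames in $W$, so
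\[\dim M_W=r+(r-1)+\cdots+(r-d+2).\]
If $r=d$, this is $\frac12d(d+1)-1=m-1$. If $r<d$, it is $\frac12r(r+1)$, which
is less than $m$ by Lemma 7. In both cases $\dim M_W<m$.

For $(B,b)\in M_W$ the points $\pm Bw_j$ are distinct, so the linear map
$f\mapsto(f(Bw_j))_j$ takes $\cP$ onto $\R^m$. Hence (2) defines a submanifold
of codimension $m$ in $M_W\times\cP$. Its dimension is less than $\dim\cP$, so
its image in $\cP$ is a null set. For $f$ outside these finitely many null
sets, (1) has no solution. This proves the first assertion.

It remains to recall why the normals in (i) and (ii) lie on 6, 28 and 276
equiangular lines [LS]. For the dodecahedron the lines are spanned by
$e_i\pm te_{i+1}$ with $t^2-1=t$, $t>1$, and all mutual inner products are $\pm t$.
For $3_{21}$ they are spanned by the permutations of $(-3,-3,1,1,1,1,1,1)$,
which lie in a hyperplane of $\R^8$ and have inner products $\pm8$.
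Lastly, $\mathrm{Co}_3$ is the stabilizer of a vector $x$ with $\|x\|^2=6$ in
the Leech lattice, an even lattice of minimal squared length 4. The 552 vectors
are $u-\frac x2\in x^\perp$, where $u$ is a lattice vector with
$\|u\|^2=\|x-u\|^2=4$ [CS, Ch.~10]. They come in opposite pairs and have squared
length $\frac52$. For two of them, $v\ne\pm v'$, both $v\pm v'$ are nonzero
lattice vectors. So $5\pm2\ip v{v'}$ are even and at least 4, which forces
$\ip v{v'}=\pm\frac12$.\qed

\pf{Proof of Proposition 3} By Lemma 6(i), it is enough to show that $x_1^3$
does not fit $V_t$. If it does, then with $a=A^\top e_1\ne0$ and $b$ rescaled,
we have $(a_i\pm ta_{i+1})^3=b_i\pm tb_{i+1}$ for all $i$. Sums and differences
of these equations give two formulas for $b_i$, namely
$a_i^3+3t^2a_ia_{i+1}^2$ and $t^2a_i^3+3a_ia_{i-1}^2$. Therefore
\begin{equation}(t^2-1)a_i^2+3a_{i-1}^2=3t^2a_{i+1}^2
\quad\text{whenever }a_i\ne0.\end{equation}
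As $t>1$, this shows that $a_i\ne0$ implies $a_{i+1}\ne0$. So the equation in (3)
holds for all three $i$. Adding, we get $t^2+2=3t^2$, contrary to $t>1$.\qed

\head{3. Universal Covers from Polygons}

Theorem 4 is trivial for $d=1$, so let $d\ge2$. Let $G\subset O(d)$ be the group
of diagonal matrices with diagonal entries $\pm1$.

The next lemma is a case of a theorem of Chan, Chen, Frick and Hull
[CCFH, Thm.~1.1], who note that it is implicit in [FH]. We prove it directly, by
the homotopy method used by B\'ar\'any for the Borsuk--Ulam theorem [B] and by
Musin for free actions of finite groups [Mu].

\stm{Lemma 8} Let $F_{ij}:O(d)\to\R$, $1\le i<j\le d$, be continuous functions
with $F_{ij}(AD)=D_{jj}F_{ij}(A)$ for all $D\in G$. Then they have a common zero.

\pf{Proof} Suppose not. We may assume that the $F_{ij}$ are smooth: replace
$F_{ij}(A)$ by the average over $D\in G$ of $D_{jj}\tilde F_{ij}(AD)$, where
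$\tilde F_{ij}$ is a close smooth approximation. For $M\in GL(d)$, consider the
map on $O(d)\times[0,1]$ given by
\[H_M(A,t)=\bigl((1-t)(MA)_{ij}+tF_{ij}(A)\bigr)_{i<j}.\]
It has no zeros with $t=1$, and for $t<1$ its derivative with respect to $M$ is
surjective. By Sard's theorem in its parametric form [GP, Ch.~2, \S3], we can fix
$M$ so that 0 is a regular value of $H_M$ and of its restriction to the boundary.
As $H_M$ has $\dim O(d)$ components, its zero set $Z$ is a compact 1-manifold,
whose boundary is the set of zeros with $t=0$.

The group $G$ acts freely on $Z$ by $A\mapsto AD$. A point $(A,0)$ lies in $Z$
exactly when $MA$ is lower triangular, that is, when the columns of $A$ are, up
to signs, the Gram--Schmidt orthonormalization of the rows of $M$. So $Z/G$ is a
compact 1-manifold with exactly one boundary point, which is impossible.\qed

\pf{Proof of Theorem 4} Split $V$ into $G$-orbits. In
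$\mathrm{span}(e_{p-1},e_p)$, every orbit of unit vectors other than $\{\pm e_p\}$
and $\{\pm e_{p-1}\}$ is the vertex set of a rectangle. So the $4p-2$ chosen
vectors form the pair $\{\pm e_p\}$ and $p-1$ rectangles. It follows that each
$e_j$ lies in the span of exactly $j$ orbits of $V$. Call them
$R_{1j},\ldots,R_{jj}$. Given a continuous odd function $s$, put
\[b_{ij}(A)=\sum_{v\in R_{ij}}v_j\,s(Av)\Big/\sum_{v\in R_{ij}}v_j^2,
\qquad 1\le i\le j\le d,\]
where $v_j$ is the $j$th coordinate of $v$. The substitution $v\mapsto Dv$ shows
that $b_{ij}(AD)=D_{jj}b_{ij}(A)$. By Lemma 8 with $F_{ij}=b_{ij}-b_{jj}$, there
are $A\in O(d)$ and $b\in\R^d$ with $b_{ij}(A)=b_j$ for all $i\le j$.

Each orbit $R$ consists of a basis of a coordinate line or plane and its
negatives. So the odd function $v\mapsto s(Av)$ agrees on $R$ with a linear form
in the coordinates of that line or plane. Since $\sum_{v\in R}v_jv_k=0$ for
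$j\ne k$, the coefficient of $v_j$ in this form, for $R=R_{ij}$, is
$b_{ij}(A)=b_j$. Hence $s(Av)=\ip bv$ on every orbit. Thus $s$ fits $V$, and
Lemma 6(ii) finishes the proof.\qed

\head{References}

\bib{B} I.\ B\'ar\'any (1980), Borsuk's theorem through complementary pivoting,
\textsl{Math.\ Programming} \textbf{18}, 84--88.

\bib{C} Y.\ Chen (2026), Note on Lebesgue's universal cover problem,
arXiv:2607.27227.

\bib{CCFH} Y.\ H.\ Chan, S.\ Chen, F.\ Frick, and J.\ T.\ Hull (2019),
Borsuk--Ulam theorems for products of spheres and Stiefel manifolds revisited,
arXiv:1902.00935.

\bib{CS} J.\ H.\ Conway and N.\ J.\ A.\ Sloane (1999), \textsl{Sphere Packings,
Lattices and Groups}, 3rd ed.

\bib{FH} E.\ Fadell and S.\ Husseini (1988), An ideal-valued cohomological index
theory with applications to Borsuk--Ulam and Bourgin--Yang theorems,
\textsl{Ergodic Theory Dynam.\ Systems} \textbf{8*}, 73--85.

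\bib{GP} V.\ Guillemin and A.\ Pollack (1974), \textsl{Differential Topology}.

\bib{HMS} T.\ Hausel, E.\ Makai, Jr., and A.\ Sz\H{u}cs (2000), Inscribing cubes
and covering by rhombic dodecahedra via equivariant topology,
\textsl{Mathematika} \textbf{47}, 371--397.

\bib{K} G.\ Kuperberg (1999), Circumscribing constant-width bodies with
polytopes, \textsl{New York J.\ Math.} \textbf{5}, 91--100; arXiv:math/9809165.

\bib{Ko} T.\ H.\ Koornwinder (1976), A note on the absolute bound for systems of
lines, \textsl{Indag.\ Math.} \textbf{38}, 152--153.

\bib{LS} P.\ W.\ H.\ Lemmens and J.\ J.\ Seidel (1973), Equiangular lines,
\textsl{J.\ Algebra} \textbf{24}, 494--512.

\bib{M1} V.\ V.\ Makeev (1981), Universal covers.\ I, \textsl{Ukr.\ Geom.\ Sb.}
\textbf{24}, 70--79 (in Russian).

\bib{M2} V.\ V.\ Makeev (1982), Universal covers.\ II, \textsl{Ukr.\ Geom.\ Sb.}
\textbf{25}, 82--86 (in Russian).

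\bib{M3} V.\ V.\ Makeev (1997), On affine images of a rhombododecahedron
circumscribed about a convex body in $\R^3$, \textsl{Zap.\ Nauchn.\ Sem.\ POMI}
\textbf{246}, 191--195 (in Russian).

\bib{Mu} O.\ R.\ Musin (2012), Borsuk--Ulam type theorems for manifolds,
\textsl{Proc.\ Am.\ Math.\ Soc.} \textbf{140}, 2551--2560; arXiv:0912.0787.

\bib{NS} M.\ V.\ Noskov and H.\ J.\ Schmid (2004), On the number of nodes in
$n$-dimensional cubature formulae of degree 5 for integrals over the ball,
\textsl{J.\ Comput.\ Appl.\ Math.} \textbf{169}, 247--254.

\bib{S} R.\ Schneider (2014), \textsl{Convex Bodies: The Brunn--Minkowski
Theory}, 2nd ed.

\end{document}
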